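\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PV}{\$\mathbb{R}^3}
\newcommand{\SL}{SL_2\$}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hor}{Hor}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{A short proof of the quaternionic spinor--horosphere correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathews and Varsha found an equivariant correspondence between quaternionic spinors, spin multiflags in Minkowski space, and spin-decorated horospheres in hyperbolic 4-space. We give a short, self-contained proof. Clifford matrices are the spin frames of hyperbolic 4-space, and the spin-decorated horosphere of a spinor is the set of Clifford matrices with that spinor as first column.

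The formula for quaternionic lambda lengths, the non-commutative Ptolemy equation, and the description in the upper half space model follow by multiplying $2\times2$ matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview and main results}

Penrose and Rindler \cite{PR} picture a pair of complex numbers as a flag on the light cone, and Penner \cite{Penner} pictures a point of the light cone as a horocycle. Mathews \cite{M} joined these constructions to identify complex spinors with spin-decorated horospheres in $\hyp^3$. Mathews and Varsha \cite{MV} then carried the identification to the quaternions and $\hyp^4$, where the symmetry group is the group $\SL$ of Clifford matrices.

In this paper we give a short proof of their main theorem, with the same spaces and the same maps. All definitions are recalled below.

\begin{theorem}[Spinor--multiflag--horosphere correspondence]
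\label{Thm:1}
The explicit maps $\Phi_1,\Phi_2$ of Definitions \ref{Def:Phi1} and \ref{Def:Phi2} lift to $\SL$-equivariant diffeomorphisms
\[
S\HH \stackrel{\widetilde{\Phi}_1}{\To} \widetilde{\MF} \stackrel{\widetilde{\Phi}_2}{\To} \Hor^S
\]
from quaternionic spinors, to spin multiflags, to spin-decorated horospheres in $\hyp^4$. When spin frames are identified with Clifford matrices, the outward spin decoration of a spinor $\kappa$ is
\[
W^{out}(\kappa)=\{A\in\SL \mid \text{the first column of $A$ is $\kappa$}\}.
\]
\end{theorem}

The last formula also gives quick proofs of the other three theorems of \cite{MV}. Below, $*$ is the involution of $\HH$ which changes the sign of the $k$ component, and $\lambda_{mn}$ is the lambda length from the $m$th spin-decorated horosphere to the $n$th.

\begin{theorem}[Lambda lengths]
\label{Thm:2}
For the spin-decorated horospheres of two spinors $\kappa_1=(\xi_1,\eta_1)$ and $\kappa_2=(\xi_2,\eta_2)$, we have $\lambda_{12}=\xi_1^*\eta_2-\eta_1^*\xi_2$.
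\end{theorem}

\begin{theorem}[Ptolemy equation]
\label{Thm:3}
Any four spin-decorated horospheres, numbered $0,1,2,3$, with $\lambda_{02}$ and $\lambda_{13}$ nonzero satisfy
\[
\lambda_{02}^{-1}\lambda_{01}\lambda_{31}^{-1}\lambda_{32}+\lambda_{02}^{-1}\lambda_{03}\lambda_{13}^{-1}\lambda_{12}=1.
\]
\end{theorem}

\begin{theorem}[Upper half space description]
\label{Thm:4}
In the upper half space model, the decorated horosphere of $(\xi,\eta)$ is as follows.
\begin{enumerate}
\item If $\eta\neq0$, it is the sphere of Euclidean diameter $|\eta|^{-2}$ tangent to the boundary at $\xi\eta^{-1}$. At its north pole, the $i$- and $j$-directions are $\eta^{*-1}i\eta^{-1}$ and $\eta^{*-1}j\eta^{-1}$.
\item If $\eta=0$, it is the horizontal plane at height $|\xi|^2$, with $i$- and $j$-directions $\xi i\xi^*$ and $\xi j\xi^*$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}

The proof in \cite{MV} studies $\Phi_1$ through the derivative of the map from spinors to the light cone. It splits the tangent bundle of $S\HH$, computes the derivative on each summand, proves conformality by a determinant identity, and follows the action of $\SL$ on the summands. It also characterises the parabolic translations in $\SL$, and quotes the identification of $\SL$ with the spin isometry group from the theory of Vahlen \cite{Vahlen} and Ahlfors \cite{Ahlfors}. Zymaris \cite{Z} has extended the correspondence to all dimensions, building on that theory and on Lipschitz groups. We treat only dimension 4.

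Several of our ingredients come from these and other sources. Describing horospheres or decorated flags as cosets is classical; see Helgason \cite{Helgason} and Fock--Goncharov \cite{FG}. Mathews and Varsha themselves note that $\Hor^S$ is a coset space of $\SL$, in \cite[sec.~6.2]{MV}, after $\Phi_1$ and $\Phi_2$ have been analysed. From their paper we also take the matrix $A_\kappa$ of Lemma \ref{Lem:columns}, the projection in Lemma \ref{Lem:Phi2}, and the device of rescaling two spinors into the columns of a Clifford matrix. Reading a flag from a spinor completed to a basis goes back to \cite{PR}. We view $\SL$ as a symplectic group over an involutive algebra, in the sense of \cite{ABRRW}. Ptolemy equations of the same shape as Theorem \ref{Thm:3} appear in \cite{BR} and \cite[Prop.~3.17]{AGRW}.

\subsection{Structure and approach of this paper}

Our contribution is to work with frames from the outset, and let them carry the proof. A frame $(f_1,f_2,f_3,f_4)$ at a point $x$ of the hyperboloid has a multiflag, with basepoint $x+f_4$ and directions $f_2,f_3$. The frames with a given multiflag are, by definition, the outward frames of the corresponding decorated horosphere. This gives a commutative diagram
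\[
\begin{array}{ccccc}
\SL & \stackrel{2:1}{\To} & \Fr & & \\
\downarrow & & \downarrow & & \\
S\HH & \stackrel{\Phi_1}{\To} & \MF & \stackrel{\Phi_2}{\To} & \Hor^D
\end{array}
\]
whose left arrow takes the first column. Both vertical arrows are quotients by the same group $\R^3$, and Theorem \ref{Thm:1} follows. No analysis of the tangent bundle of $S\HH$, conformality computation, or classification of parabolics is needed. Nor do we use Clifford algebra theory, or the quasideterminants by which \cite{MV} obtain Theorem \ref{Thm:3}.

Section \ref{Sec:spinors} constructs the left arrow and Section \ref{Sec:frames} the top arrow. Section \ref{Sec:horospheres} completes the diagram and proves Theorems \ref{Thm:1} and \ref{Thm:4}. Section \ref{Sec:lambda} proves Theorems \ref{Thm:2} and \ref{Thm:3}. No result of \cite{M,MV,Z} is assumed.

\subsection{Notation and standard facts}
\label{Sec:notation}

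For $q\in\HH$ we have $q^*=k\bar qk^{-1}$, and we put $q'=\bar q^{\,*}$. Thus $*$ reverses products and $'$ preserves them. The fixed set of $*$ is the space of \emph{paravectors} $\PV=\R+\R i+\R j$, with its Euclidean dot product and oriented basis $(1,i,j)$. If $w\in\PV$ and $a\in\HH$, then $awa^*$ is fixed by $*$, so lies in $\PV$. Elements of $\HH^2$ are columns, scalars act on the right, and $e_1,e_2$ is the standard basis. We abbreviate $\SL$ to $G$.

Beyond the standard models of hyperbolic space and elementary covering space theory, we use two facts about Lie groups \cite[ch.~21]{Lee}.
\begin{enumerate}
\item[(L1)] A homomorphism with discrete kernel between connected Lie groups of equal dimension is a surjective covering map.
\item[(L2)] If a Lie group $G$ acts smoothly and transitively on a manifold $X$, and $x\in X$, then the orbit map $G/G_x\To X$ is a diffeomorphism. Hence an equivariant bijection between two such manifolds is a diffeomorphism.
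\end{enumerate}

\section{Geometry of spinors}
\label{Sec:spinors}

\subsection{Spinors and the bracket}

\begin{defn}
A nonzero $\kappa=(\xi,\eta)\in\HH^2$ is a \emph{spinor} if $\xi\bar\eta\in\PV$. Spinors form the space $S\HH$. The \emph{bracket} on $\HH^2$ is
\[
\{(\xi_1,\eta_1),(\xi_2,\eta_2)\}=\xi_1^*\eta_2-\eta_1^*\xi_2.
\]
\end{defn}

The bracket is additive in each variable, and for $x,y\in\HH$,
\begin{equation}
\label{Eqn:bracket}
\{\kappa x,\nu y\}=x^*\{\kappa,\nu\}y,\qquad \{\nu,\kappa\}=-\{\kappa,\nu\}^*.
\end{equation}

\begin{lem}
\label{Lem:spinors}
A nonzero $\kappa\in\HH^2$ is a spinor if and only if $\{\kappa,\kappa\}=0$. The space $S\HH$ is a submanifold of $\HH^2$ diffeomorphic to $S^3\times S^3\times\R$.
\end{lem}

\begin{proof}
Let $c$ be the coefficient of $k$ in $\xi\bar\eta$. Expanding gives
\[
\{\kappa,\kappa\}=-2ck,\qquad |\xi+k\eta|^2-|\xi-k\eta|^2=4c.
\]
The first identity proves the first claim. By the second, the real-linear isomorphism $(\xi,\eta)\mapsto(\xi+k\eta,\xi-k\eta)$ takes $S\HH$ onto the set of pairs of quaternions with equal nonzero norm.
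\end{proof}

\subsection{Clifford matrices and their first columns}

\begin{defn}
A quaternionic matrix $A$ is a \emph{Clifford matrix} if $A^\dagger A=AA^\dagger=1$, where
\[
A=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad A^\dagger=\begin{pmatrix}d^*&-b^*\\-c^*&a^*\end{pmatrix}.
\]
The set of Clifford matrices is $G=\SL$.
\end{defn}

Written entry by entry, these are the conditions of \cite[sec.~1.5]{MV}. A left inverse of a square matrix over $\HH$ is also a right inverse, so $A^\dagger A=1$ suffices. For $A$ with columns $\kappa,\nu$, this equation says
\[
\{\kappa,\kappa\}=\{\nu,\nu\}=0,\qquad\{\kappa,\nu\}=1,
\]
that is, $A$ preserves the bracket. So $G$ is a closed subgroup of $GL_2\HH$, and it acts on $S\HH$ by Lemma \ref{Lem:spinors}. It contains
\[
P_v=\begin{pmatrix}1&v\\0&1\end{pmatrix}\quad(v\in\PV),\qquad
D_a=\begin{pmatrix}a&0\\0&a^{*-1}\end{pmatrix}\quad(a\in\HH^\times),\qquad
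R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $P\cong\R^3$ be the subgroup of all $P_v$. For a spinor $\kappa=(\xi,\eta)$, put $|\kappa|^2=|\xi|^2+|\eta|^2$ and $\check\kappa=(\eta',-\xi')$, and let $A_\kappa$ be the matrix with columns $\kappa$ and $-\check\kappa/|\kappa|^2$.

\begin{lem}
\label{Lem:columns}
The Clifford matrices with first column $\kappa\in S\HH$ form the coset $A_\kappa P$. The group $G$ is connected, simply connected, of dimension $10$, and generated by the matrices $P_v$, $D_a$ and $R$.
\end{lem}

\begin{proof}
We have $\{\check\kappa,\check\kappa\}=\{\kappa,\kappa\}'=0$ and $\{\kappa,\check\kappa\}=-|\kappa|^2$, so $A_\kappa\in G$. A matrix with columns $e_1$ and $(b,d)$ is Clifford exactly when $d=1$ and $b=b^*$. So the stabiliser of $e_1$ is $P$, which gives the first claim.

The map $(\kappa,v)\mapsto A_\kappa P_v$ is therefore a diffeomorphism $S\HH\times\PV\To G$, its inverse being given by $\kappa=Ae_1$ and $P_v=A_\kappa^{-1}A$. Lemma \ref{Lem:spinors} now gives the topology and dimension of $G$.

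Finally, $\kappa$ is the first column of
\begin{equation}
\label{Eqn:generators}
D_\xi\quad\text{if }\eta=0,\qquad P_{\xi\eta^{-1}}\,D_{\eta^{*-1}}\,R\quad\text{if }\eta\neq0.
\end{equation}
So every element of $G$ is one of these matrices times an element of $P$.
\end{proof}

\section{From Clifford matrices to spin frames}
\label{Sec:frames}

\subsection{Action on Minkowski space}

We write the point $(T,W,X,Y,Z)$ of $\R^{1,4}$ as the matrix
\[
[s,w,t]=\frac12\begin{pmatrix}s&w\\ \bar w&t\end{pmatrix},\qquad s=T+Z,\quad w=W+Xi+Yj,\quad t=T-Z.
\]
The Minkowski inner product $\langle\cdot,\cdot\rangle$ then has quadratic form $st-|w|^2$. Let $L^+$ be the future light cone. For $\kappa\in\HH^2$ put $\phi_1(\kappa)=\kappa\bar\kappa^T$, and let
\[
p_0=\phi_1(e_1)=[2,0,0]=\partial_T+\partial_Z\in L^+.
\]
The group $G$ acts on $2\times2$ matrices by $A.S=AS\bar A^T$, so $A.\phi_1(\kappa)=\phi_1(A\kappa)$. Multiplying out,
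\begin{equation}
\label{Eqn:action}
\begin{aligned}
P_v.[s,w,t]&=[\,s+2\,v\cdot w+t|v|^2,\ w+tv,\ t\,],\\
D_a.[s,w,t]&=[\,|a|^2s,\ |a|^{-2}awa^*,\ |a|^{-2}t\,],\\
R.[s,w,t]&=[\,t,\ -\bar w,\ s\,].
\end{aligned}
\end{equation}

\begin{lem}
\label{Lem:cover}
This action defines a universal covering homomorphism $G\To SO(1,4)^+$, with kernel $\{\pm1\}$.
\end{lem}

\begin{proof}
The three maps \eqref{Eqn:action} preserve $\R^{1,4}$ and $st-|w|^2$. By Lemma \ref{Lem:columns} we obtain a homomorphism from $G$ to the identity component $SO(1,4)^+$ of $O(1,4)$.

Suppose $A$ acts trivially. As $A$ fixes $p_0$, its first column is $(a,0)$ with $|a|=1$, so $A=D_aP_v$ for some $v$. As $A$ fixes $[1,0,1]$, we have $v=0$. Then $awa^*=w$ for all $w\in\PV$. Taking $w=1$ gives $a^*=a^{-1}$, so $a$ commutes with $i$ and $j$, and $A=\pm1$.

Both groups have dimension $10$ and $G$ is simply connected, so (L1) finishes the proof.
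\end{proof}

\subsection{Spin frames}
\label{Sec:spin_frames}

Let $\hyp^4=\{x\mid\langle x,x\rangle=1,\ T>0\}$, with metric $-\langle\cdot,\cdot\rangle$. A \emph{frame} $(x;f_1,f_2,f_3,f_4)$ is a point of $\hyp^4$ with an oriented orthonormal basis of its tangent space $x^\perp$. The orientation is that of the base frame
\[
F_0=(\partial_T;\partial_W,\partial_X,\partial_Y,\partial_Z).
\]
A \emph{spin frame} is a point of the universal cover of the space $\Fr$ of frames.

The group $SO(1,4)^+$ acts simply transitively on $\Fr$. So by Lemma \ref{Lem:cover}, the map $A\mapsto A.F_0$ is the universal cover of $\Fr$. From now on we identify spin frames with Clifford matrices. The two spin frames over $A.F_0$ are $\pm A$, and the action of $G$ by spin isometries is left multiplication.

\section{Multiflags, horospheres and decorations}
\label{Sec:horospheres}

\subsection{Multiflags}

For $p\in L^+$, the form $-\langle\cdot,\cdot\rangle$ makes $E_p=p^\perp/\R p$ a Euclidean 3-space. A \emph{flag} at $p$ is a 2-plane $V$ with $\R p\subset V\subset p^\perp$, together with an orientation of $V/\R p$. Equivalently, it is a ray in $E_p$.

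A \emph{multiflag} is a point $p\in L^+$ with an ordered pair of orthogonal flags at $p$. We write it as $[[p,v^i,v^j]]$, where $v^i,v^j\in p^\perp$ represent the two rays. Multiflags form a bundle $\MF$ over $L^+$ with fibre $SO(3)$. A \emph{spin multiflag} is a point of its universal cover $\widetilde{\MF}$. The action of $G$ on $\MF$ lifts uniquely to $\widetilde{\MF}$, since $G$ is connected and simply connected.

\begin{defn}
\label{Def:Phi1}
Write $d_\kappa\phi_1(\mu)=\kappa\bar\mu^T+\mu\bar\kappa^T$ for the derivative of $\phi_1$. For $\kappa\in S\HH$, let
\[
\Phi_1(\kappa)=[[\,\phi_1(\kappa),\ d_\kappa\phi_1(\check\kappa i),\ d_\kappa\phi_1(\check\kappa j)\,]].
\]
\end{defn}

The next lemma shows at once that this is a multiflag and that $\Phi_1$ is equivariant. Let $m_0=[[p_0,\partial_X,\partial_Y]]$.

\begin{lem}
\label{Lem:Phi1}
For every $A\in G$ we have $\Phi_1(Ae_1)=A.m_0$.
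\end{lem}

\begin{proof}
Since $p_0^\perp=\{t=0\}$, formula \eqref{Eqn:action} shows that $P$ fixes $p_0$ and acts trivially on $E_{p_0}$. So $P$ fixes $m_0$, and by Lemma \ref{Lem:columns} we may assume $A=A_\kappa$. Then $A.p_0=\phi_1(\kappa)$. Let $\nu=-\check\kappa/|\kappa|^2$ be the second column of $A$. For $u=i$ or $j$ we have $\nu\bar u=\check\kappa u/|\kappa|^2$, so
\[
A.[0,u,0]=\tfrac12\left(\kappa u\bar\nu^T+\nu\bar u\bar\kappa^T\right)=\tfrac12\,d_\kappa\phi_1(\nu\bar u)=\frac{d_\kappa\phi_1(\check\kappa u)}{2|\kappa|^2}.
\]
As $[0,i,0]=\partial_X$ and $[0,j,0]=\partial_Y$, the flags of $A.m_0$ are those of $\Phi_1(\kappa)$.
\end{proof}

\subsection{From multiflags to decorated horospheres}

Each horosphere is $\h(p)=\{x\in\hyp^4\mid\langle x,p\rangle=1\}$ for a unique $p\in L^+$. Its centre is $\R p$, and $T_x\h(p)=x^\perp\cap p^\perp$. Its \emph{outward} unit normal at $x$, the one pointing to the centre, is $p-x$.

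A \emph{decoration} on a horosphere is an ordered pair of orthogonal oriented tangent line fields, each parallel for the induced metric. Decorated horospheres form a bundle $\Hor^D$ over the space of horospheres, with fibre $SO(3)$.

\begin{defn}
\label{Def:Phi2}
For a multiflag $m$ at $p$ with planes $V^i,V^j$, let $\Phi_2(m)$ be the horosphere $\h(p)$ with the line fields $V^i\cap T_x\h(p)$ and $V^j\cap T_x\h(p)$, oriented by the flags.
\end{defn}

\begin{lem}
\label{Lem:Phi2}
The map $\Phi_2$ is an equivariant bijection $\MF\To\Hor^D$.
\end{lem}

\begin{proof}
If $\langle y,p\rangle=1$, then $\langle y+cp,y+cp\rangle=\langle y,y\rangle+2c$, so the line $y+\R p$ meets $\h(p)$ exactly once. Hence projection along $p$ maps $\h(p)$ bijectively to the affine space $\{y\mid\langle y,p\rangle=1\}/\R p$, which is modelled on $E_p$. Its derivative at $x$ is the isometry $x^\perp\cap p^\perp\To E_p$.

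So parallel oriented line fields on $\h(p)$ correspond to rays in $E_p$, with angles preserved, and the field corresponding to a flag $V$ is $V\cap T_x\h(p)$. This is the required bijection. It is equivariant because it is defined by the inner product alone.
\end{proof}

\subsection{Spin decorations}

Consider a decoration on $\h(p)$, directed by unit vector fields $u^i,u^j$. Its \emph{outward frame field} consists of the frames of the form $(x;f_1,u^i,u^j,p-x)$, one at each $x\in\h(p)$. Negating $f_1$ and $f_4$ gives its \emph{inward frame field}.

\begin{defn}
\label{Def:spin}
A \emph{spin decoration} is a pair $(W^{in},W^{out})$. Here $W^{out}$ is a continuous lift of an outward frame field to spin frames, and $W^{in}$ is the lift of the inward frame field obtained by turning each spin frame of $W^{out}$ through $\pi$, from $f_4$ towards $f_1$. Spin-decorated horospheres form a double cover $\Hor^S$ of $\Hor^D$.
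\end{defn}

A spin-decorated horosphere is thus determined by $W^{out}$, which we regard as a subset of $G$. The actions of $G$ on $\MF$, $\Hor^D$ and $\Hor^S$ are smooth.

\begin{prop}
\label{Prop:key}
\begin{enumerate}
\item The frame $A.F_0$ belongs to the outward frame field of $\Phi_2(m)$ if and only if $A.m_0=m$.
\item The group $G$ acts transitively on $\MF$, and the stabiliser of $m_0$ is $\pm P$.
\end{enumerate}
\end{prop}

\begin{proof}
By the definitions, a frame $(x;f_1,f_2,f_3,f_4)$ belongs to the outward frame field of $\Phi_2(m)$ if and only if $m=[[x+f_4,f_2,f_3]]$. For $F_0$ this multiflag is $m_0$, so for $A.F_0$ it is $A.m_0$. This proves (1). Transitivity follows, since each $\Phi_2(m)$ has an outward frame and each frame has the form $A.F_0$.

We have seen that $P$ fixes $m_0$. By (1), the frames $P_v.F_0$ are outward frames of $\Phi_2(m_0)$. They are based at the points $[1+|v|^2,v,1]$, which exhaust $\h(p_0)=\hyp^4\cap\{t=1\}$, so they are all of its outward frames. By (1) again, $A.m_0=m_0$ if and only if $A.F_0=P_v.F_0$ for some $v$, that is, $A\in\pm P$.
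\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
By Lemma \ref{Lem:columns}, Proposition \ref{Prop:key}(2) and (L2), we have $S\HH=G/P$ and $\MF=G/{\pm P}$. By Lemma \ref{Lem:Phi1}, $\Phi_1$ is the natural double cover $G/P\To G/{\pm P}$, whose fibres are the pairs $\pm\kappa$. As $S\HH$ is simply connected, $\Phi_1$ lifts to a diffeomorphism $\widetilde\Phi_1\colon S\HH\To\widetilde{\MF}$. This lift is equivariant: $\widetilde\Phi_1(A\kappa)$ and $A.\widetilde\Phi_1(\kappa)$ lift the same map on the connected space $G\times S\HH$, and agree when $A=1$.

By Lemma \ref{Lem:Phi2}, every decorated horosphere has the form $\Phi_2\Phi_1(\kappa)$. By Proposition \ref{Prop:key}(1) and Lemma \ref{Lem:Phi1}, the spin frames over its outward frame field form the set
\[
\{A\mid\Phi_1(Ae_1)=\Phi_1(\kappa)\}=\{A\mid Ae_1=\kappa\}\sqcup\{A\mid Ae_1=-\kappa\}.
\]
The two pieces are cosets of $P$, so they are closed and connected. They are therefore the two continuous lifts of the frame field. Thus
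\[
\kappa\longmapsto W^{out}(\kappa)=\{A\in G\mid Ae_1=\kappa\}
\]
is a bijection $S\HH\To\Hor^S$ lifting $\Phi_2\Phi_1$. It is equivariant, as $W^{out}(A\kappa)=A\,W^{out}(\kappa)$, so it is a diffeomorphism by (L2). Composing it with $\widetilde\Phi_1^{-1}$ gives the lift $\widetilde\Phi_2$.
\end{proof}

As in \cite{MV}, the lifts depend on choices of basepoint. Other choices replace $\kappa$ by $-\kappa$ throughout, which does not affect Theorems \ref{Thm:2}--\ref{Thm:4}.

\subsection{The upper half space model}

The standard isometry from $\hyp^4$ to $\U=\PV\times\R_{>0}$ is $[s,w,t]\mapsto(y,z)=(w/t,1/t)$. By \eqref{Eqn:action}, the actions of $P_v$ and $D_a$ become
\[
P_v.(y,z)=(y+v,z),\qquad D_a.(y,z)=(aya^*,|a|^2z).
\]
The frames $F_0$ and $R.F_0$ are both based at $(0,1)$, with directions $(1,i,j,\text{up})$ and $(-1,i,j,\text{down})$ respectively.

\begin{proof}[Proof of Theorem \ref{Thm:4}]
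The matrix \eqref{Eqn:generators} has first column $(\xi,\eta)$, so it is an outward spin frame of the horosphere. If $\eta=0$, this frame is based at $(0,|\xi|^2)$, and its last three directions are $\xi i\xi^*$, $\xi j\xi^*$ and up. If $\eta\neq0$, it is based at $(\xi\eta^{-1},|\eta|^{-2})$, and they are $\eta^{*-1}i\eta^{-1}$, $\eta^{*-1}j\eta^{-1}$ and down.

A horosphere whose outward normal at $(y,z)$ points up is the plane at height $z$. If that normal points down, it is the sphere tangent to the boundary at $y$ with north pole $(y,z)$.
\end{proof}

\section{Lambda lengths and the Ptolemy equation}
\label{Sec:lambda}

\subsection{Moving spin frames}

Let $B$ be a spin frame, and $\gamma$ the oriented geodesic directed by its fourth vector. Use its first three vectors as $1,i,j$, to identify the normal space of $\gamma$ with the oriented space $\PV$. For $\rho,\theta\in\R$ and a unit paravector $v$, the \emph{motion} $(\rho,\theta,v)$ parallel translates $B$ a signed distance $\rho$ along $\gamma$, and rotates it through the right-handed angle $\theta$ about $v$.

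\begin{defn}
Take two spin-decorated horospheres $\h_1,\h_2$. If their centres agree, their \emph{lambda length} is $\lambda_{12}=0$. Otherwise let $\gamma$ run from the centre of $\h_1$ to that of $\h_2$, and let $(\rho,\theta,v)$ be a motion taking the spin frame of $W_1^{in}$ at $\gamma\cap\h_1$ to that of $W_2^{out}$ at $\gamma\cap\h_2$. Then
\[
\lambda_{12}=\exp\left(\frac{\rho+\theta vk}{2}\right).
\]
\end{defn}

Both this motion and the half turn of Definition \ref{Def:spin} are right multiplications.

\begin{lem}
\label{Lem:motions}
\begin{enumerate}
\item The motion $(\rho,\theta,v)$ takes $B$ to $BD_\lambda$, where $\lambda=\exp((\rho+\theta vk)/2)$. Every $\lambda\in\HH^\times$ arises in this way.
\item The inward spin decoration of $\kappa$ is $W^{in}(\kappa)=\{B\in G\mid Be_2=-\kappa\}$.
\end{enumerate}
\end{lem}

Since $BD_\lambda$ determines $\lambda$, part (1) also shows that $\lambda_{12}$ is well defined.

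\begin{proof}
Motions and half turns commute with spin isometries, so it suffices to apply them to the spin frame $1$, which lies over $F_0$.

(1) By \eqref{Eqn:action}, $D_{e^{\rho/2}}$ is the translation by $\rho$ along the geodesic directed by $\partial_Z$. For $b=e^{\theta vk/2}$, the matrix $D_b$ fixes this geodesic pointwise and acts on its normal space by $w\mapsto bwb^*$. Now
\[
(bwb^*)k=b(wk)b^{-1},
\]
and conjugation by $b$ is the usual rotation of the imaginary quaternions through $\theta$ about $vk$. The map $w\mapsto wk$ is an oriented isometry from $\PV$ onto the imaginary quaternions, as it sends $(1,i,j)$ to $(k,-j,i)$. So $D_b$ rotates through $\theta$ about $v$.

Letting $\rho$ and $\theta$ vary continuously from $0$, the spin frame $1$ is carried to $D_{e^{\rho/2}}D_b=D_\lambda$. The last claim is the polar form of a quaternion.

(2) The Clifford matrix $\left(\begin{smallmatrix}\cos\tau&-\sin\tau\\ \sin\tau&\cos\tau\end{smallmatrix}\right)$ fixes $\partial_T,\partial_X,\partial_Y$ and sends $\partial_Z$ to $\cos2\tau\,\partial_Z+\sin2\tau\,\partial_W$. For $0\le\tau\le\pi/2$ these matrices perform the half turn of Definition \ref{Def:spin}, from $1$ to $R$. So $W^{in}(\kappa)=W^{out}(\kappa)R$, and the claim follows from $Re_2=-e_1$.
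\end{proof}

\subsection{The bracket and lambda length}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
Let $\lambda=\{\kappa_1,\kappa_2\}$. Suppose first that $\lambda=0$. Acting by $G$, we may assume $\kappa_1=e_1$. Then $\eta_2=0$, so $\phi_1(\kappa_2)\in\R p_0$. The centres agree, and $\lambda_{12}=0$.

Otherwise, let $B$ have columns $\kappa_2\lambda^{-1}$ and $-\kappa_1$. By \eqref{Eqn:bracket} these are spinors with bracket $\lambda^{*-1}\lambda^*=1$, so $B\in G$. The second column of $B$ is $-\kappa_1$ and the first column of $BD_\lambda$ is $\kappa_2$, so
\[
B\in W^{in}(\kappa_1),\qquad BD_\lambda\in W^{out}(\kappa_2).
\]
By Lemma \ref{Lem:motions}(1), these spin frames are related by a motion $(\rho,\theta,v)$ with $\exp((\rho+\theta vk)/2)=\lambda$. The geodesic of this motion is inward normal to $\h_1$ and outward normal to $\h_2$, so it runs from the first centre to the second. Hence $\lambda_{12}=\lambda$.
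\end{proof}

\subsection{Ptolemy equation}

\begin{proof}[Proof of Theorem \ref{Thm:3}]
By Theorems \ref{Thm:1} and \ref{Thm:2}, there are spinors $\kappa_0,\dots,\kappa_3$ with $\lambda_{mn}=\{\kappa_m,\kappa_n\}$. As $\lambda_{13}\neq0$ and $\{\kappa_1,\kappa_1\}=0$, the spinors $\kappa_1,\kappa_3$ form a basis of $\HH^2$. Write $\kappa_2=\kappa_1x+\kappa_3y$. Applying $\{\kappa_3,\cdot\}$ and $\{\kappa_1,\cdot\}$ gives $x=\lambda_{31}^{-1}\lambda_{32}$ and $y=\lambda_{13}^{-1}\lambda_{12}$. Applying $\{\kappa_0,\cdot\}$ then gives
\[
\lambda_{02}=\lambda_{01}\lambda_{31}^{-1}\lambda_{32}+\lambda_{03}\lambda_{13}^{-1}\lambda_{12},
\]
and we multiply on the left by $\lambda_{02}^{-1}$.
\end{proof}

\end{document}
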